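# Level-one vertex operators for the Drinfeld coproduct: bosonization and classification in types ADE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Iohara bosonized the level-one vertex operators for the Drinfeld coproduct attached to the vector representation of $U_q(\widehat{\mathfrak{sl}}_n)$. We give a bosonization formula for every finite-dimensional module in every simply-laced type. Every Weyl module has a vertex operator, unique up to a scalar, and we compute all of its components. A simple module has a nonzero vertex operator if and only if it is a tensor product of fundamental modules. As an application, we extend the Brito–Chari theorems on homomorphisms and socles of Weyl modules from type $A$ to types $D$ and $E$.

## 1. Previous results and what is new

Ding and Iohara [DI, Theorem 3.4] treated the vector representation in type $A$. Analogous operators were later found for:

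- Fock modules of quantum toroidal $\mathfrak{gl}_1$ [AFS] and $\mathfrak{gl}_n$ [A1];
- MacMahon modules [A2];
- prefundamental modules of shifted quantum affine $\mathfrak{sl}_2$, using different bosonic modules [B].

Each construction uses an explicit eigenbasis for the Cartan currents, and each component is a single exponential. In types $D$ and $E$ such a basis need not exist, even for fundamental modules.

To my knowledge, the following results are new.

1. A formula for all level-one vertex operators of any finite-dimensional module in types $ADE$ (Theorem 1).
2. Existence, uniqueness and explicit components for every Weyl module, with no genericity assumption on spectral parameters (Theorem 2).
3. A classification of the highest weight modules, and hence of the simple modules, that have a vertex operator (Theorem 3).
4. The description of homomorphisms and socles of quantum Weyl modules in types $D$ and $E$ (Corollary 4). Brito and Chari [BC] obtained this in type $A$ and left the other types open. For the classical graded analogue, see [BCKV, §5.3].

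We treat intertwiners $V\otimes F\to\widehat F$ (dual type II) and, in §6, $F\to\widehat F\otimes V$ (type I). In the other two directions of [DI], the coproduct produces infinite sums of scalars, and [DI] impose an additional locality condition. We do not consider those two.

Several ideas have precedents. Exponentials whose coefficients are Cartan generators appear in [L]. For $\mathfrak{sl}_2$ and the usual coproduct, [FJKMMT] relate the tensor product of level $1$ and level $-1$ modules to level-zero extremal weight modules. The action (7) below is modelled on Nakajima's operators [N]. The injectivity in Theorem 2 parallels Kirwan surjectivity [MN] and the injectivity of Whittaker models [JS]. The results of these five papers are not used in the proofs.

## 2. Setting and statements

Let $q\in\mathbb C$ be transcendental, fix $q^{1/2}$, and put $[k]=(q^k-q^{-k})/(q-q^{-1})$. Let $\mathfrak g$ be of type $ADE$, with Cartan matrix $(C_{ij})$, root lattice $Q$ and weight lattice $P$. Write
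$$\mu_i=(\mu,\alpha_i),\qquad C_{ij}(k)=[kC_{ij}]/[k],\qquad \delta(z)=\sum_{k\in\mathbb Z}z^k.$$

### The quantum loop algebra

The algebra $U$ has generators $K_i^{\pm1}$, $p_{i,k}$ ($k\neq0$), and the modes of $x_i^\pm(w)=\sum_m x^\pm_{i,m}w^{-m}$. In the usual notation, $p_{i,k}=kh_{i,k}/[k]$. Put
$$A_i(w)=\exp\Big(-\sum_{k>0}\frac{p_{i,k}}k w^{-k}\Big),\qquad B_i(w)=\exp\Big(-\sum_{k>0}\frac{p_{i,-k}}k w^{k}\Big),$$
$$\psi_i(w)=K_i\frac{A_i(qw)}{A_i(w/q)},\qquad \varphi_i(w)=K_i^{-1}\frac{B_i(qw)}{B_i(w/q)}.$$
The relations are as follows.

- **(U1)** The $K_i$ and $p_{i,k}$ commute, $K_ix_j^\pm(w)K_i^{-1}=q^{\pm C_{ij}}x_j^\pm(w)$, and $[p_{i,k},x_j^\pm(w)]=\pm C_{ij}(k)w^kx_j^\pm(w)$.
- **(U2)** $[x_i^+(z),x_j^-(w)]=\delta_{ij}\,\delta(z/w)\,(\psi_i(w)-\varphi_i(w))/(q-q^{-1})$.
- **(U3)** $(z-q^{\pm C_{ij}}w)x_i^\pm(z)x_j^\pm(w)=(q^{\pm C_{ij}}z-w)x_j^\pm(w)x_i^\pm(z)$. These currents commute if $C_{ij}=0$.
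- **(U4)** If $C_{ij}=-1$, the symmetrization in $z_1,z_2$ of the following expression vanishes:
$$x_i^\pm(z_1)x_i^\pm(z_2)x_j^\pm(w)-[2]x_i^\pm(z_1)x_j^\pm(w)x_i^\pm(z_2)+x_j^\pm(w)x_i^\pm(z_1)x_i^\pm(z_2).$$

All modules have the form $V=\bigoplus_{\mu\in P}V_\mu$, with $K_i=q^{\mu_i}$ on $V_\mu$. The spectral parameter of [DI] is specialized to a nonzero number and absorbed into $V$.

### Vertex operators

Let $[a_{i,k},a_{j,l}]=\delta_{k+l,0}[kC_{ij}][k]/k$, and define $a^*_{j,k}$ by $a_{i,k}/[k]=\sum_jC_{ij}(k)a^*_{j,k}$. Then $[a^*_{i,k},a_{j,l}]=\delta_{ij}\delta_{k+l,0}[k]/k$.

Let $S=\mathbb C[a_{i,-k}:k>0]$ be the Fock space and $\widehat S$ its completion by degree. Fix $\gamma\in P$ and put
$$F_\gamma=\bigoplus_{\beta\in\gamma+Q}Se^\beta,\qquad \widehat F=\bigoplus_{\beta\in P}\widehat Se^\beta.$$
Choose a bimultiplicative $\epsilon:Q\times P\to\mathbb C^\times$ such that $\epsilon(\nu,\nu')=(-1)^{(\nu,\nu')}\epsilon(\nu',\nu)$ on $Q\times Q$. Set $e_ie^\beta=\epsilon(\alpha_i,\beta)e^{\beta+\alpha_i}$ and $\partial_ie^\beta=\beta_ie^\beta$. The Frenkel–Jing currents [FJ] are
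$$X_i^\pm(w)=E_i^\pm(w)\,e_i^{\pm1}w^{1\pm\partial_i},$$
$$E_i^\pm(w)=\exp\Big(\pm\sum_{k>0}\frac{a_{i,-k}}{[k]}q^{\mp k/2}w^k\Big)\exp\Big(\mp\sum_{k>0}\frac{a_{i,k}}{[k]}q^{\mp k/2}w^{-k}\Big),$$
$$\psi_i^F(w)=q^{\partial_i}e^{(q-q^{-1})\sum_{k>0}a_{i,k}w^{-k}},\qquad \varphi_i^F(w)=q^{-\partial_i}e^{-(q-q^{-1})\sum_{k>0}a_{i,-k}w^{k}}.$$

A *vertex operator* is an intertwiner $V\otimes F_\gamma\to\widehat F$ for the Drinfeld coproduct [DI, Theorem 2.1]. Explicitly, it is a linear map $v\mapsto\Psi(v)\in\operatorname{Hom}(F_\gamma,\widehat F)$ satisfying:

- **(V1)** $\Psi(V_\mu)Se^\beta\subset\widehat Se^{\beta+\mu}$, and $[a_{i,k},\Psi(v)]=q^{-|k|/2}\frac{[k]}k\Psi(p_{i,k}v)$.
- **(V2)** $X_i^+(w)\Psi(v)=\Psi(x_i^+(w)v)+\Psi(\varphi_i(w)v)X_i^+(w)$.
- **(V3)** $X_i^-(w)\Psi(v)=\Psi(v)X_i^-(w)+\Psi(x_i^-(qw)v)\psi_i^F(q^{1/2}w)$.

Here (V1) is the logarithmic form of the conditions for $\psi_i$ and $\varphi_i$. Each matrix element of each coefficient of $w$ is a finite sum. We denote the space of vertex operators by $\mathrm{VO}_\gamma(V)$.

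### Notation for the formulas

Let $R=\mathbb C[p_{i,k},T_i^{\pm1}]$, with all variables independent. For $\nu=\sum n_i\alpha_i$ put $T^\nu=\prod T_i^{n_i}$. Define
$$Y^\infty_{i,\mu}(w)=w^{\mu_i}A_i(w),\qquad Y^0_{i,\mu}(w)=T_iB_i(w),$$
$$J^\pm_{i,\mu}(w)=Y^\infty_{i,\mu}(w)^{\pm1}-Y^0_{i,\mu}(w)^{\pm1},$$
$$c^+_{i,\mu}=q^{-\mu_i}\epsilon(\alpha_i,\gamma+\mu),\qquad c^-_{i,\mu}=q^{-1}\epsilon(\alpha_i,\gamma+\mu-\alpha_i)^{-1}.$$
Let $\zeta_{ij}(z,w)$ equal $(z-qw)(z-w/q)$, $(z-w)^{-1}$ or $1$ according as $C_{ij}=2$, $-1$ or $0$. Put
$$\Gamma=\exp\Big(-\sum_{i,\,k>0}q^{-k/2}p_{i,k}a^*_{i,-k}\Big)\exp\Big(-\sum_{i,\,k>0}q^{-k/2}p_{i,-k}a^*_{i,k}\Big).$$
The matrix elements of $\Gamma$ on $S$ lie in $R$. Applying a linear functional on $R$ to them gives an operator $S\to\widehat S$.

Consider a tuple $y=(y_i)$ of rational functions $y_i(w)=\prod_{b\in\mathbb C^\times}(w-b)^{n_{i,b}}$. Define a character of $R$ by
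$$\mathrm{ev}_y(p_{i,k})=\sum_bn_{i,b}b^k,\qquad \mathrm{ev}_y(T_i)=y_i(0),$$
and put $\Gamma_y=\mathrm{ev}_y(\Gamma)$. Let $\mu=\deg y$ be the weight with $\mu_i=\deg y_i$. Then $\mathrm{ev}_y(Y^s_{i,\mu})$ is the expansion $y_i^s$ of $y_i$ at $s\in\{0,\infty\}$.

A vector has *$\ell$-weight* $y$ if it has weight $\deg y$ and each $p_{i,k}$ acts on it by $\mathrm{ev}_y(p_{i,k})$.

Let $\pi$ be a tuple of monic polynomials with nonzero constant terms, and let $\lambda=\deg\pi$. The *Weyl module* $W(\pi)$ is generated by a vector $v_\pi$ of $\ell$-weight $\pi$, subject to
$$x_i^+(w)v_\pi=0,\qquad (x^-_{i,0})^{\lambda_i+1}v_\pi=0.$$

### Known results used

**(K1)** [CP, C, VV, CM] The module $W(\pi)$ is finite-dimensional. For the usual coproduct, it is a suitably ordered tensor product of fundamental modules, one for each root of each $\pi_i$. Every finite-dimensional highest $\ell$-weight module, in particular every finite-dimensional simple module, is a quotient of a Weyl module.

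**(K2)** [FL] We have $\dim W(\pi)=\dim D(\lambda)$. Here $D(\lambda)=U(\mathfrak g[t])e^\lambda$ is the level-one Demazure module in the Frenkel–Kac realization [FK].

**(K3)** [GTL, main theorem] Let $V$ be finite-dimensional. On $V_\mu$, the series $w^{\mu_i}A_i(w)$ is the expansion at $\infty$ of a rational function $\mathcal Y_i(w)$. This function is regular and invertible at $0$, and its expansion there is $\mathcal Y_i(0)B_i(w)$.

By (K3), $R$ acts on every finite-dimensional module, with $T_i=\mathcal Y_i(0)$. We need (K3) only for Theorem 1.

### Main results

**Theorem 1 (bosonization).** *Let $V$ be finite-dimensional. Then $\mathrm{VO}_\gamma(V)$ is isomorphic to the space of $\tau\in V^*$ satisfying*
$$\tau(x_i^\pm(w)v)=c^\pm_{i,\mu}w^{1\pm\gamma_i}\,\tau\big(J^\pm_{i,\mu}(q^{\pm1}w)v\big)\qquad(v\in V_\mu).\tag{1}$$
*The operator attached to $\tau$ is*
$$\Psi(v)(ue^{\gamma+\nu})=\epsilon(\nu,\mu)\,\tau(T^\nu\Gamma v)u\;e^{\gamma+\nu+\mu}\qquad(u\in S,\ \nu\in Q).\tag{2}$$

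Write $\operatorname{Res}_w g$ for the sum of the residues of $g\,dw$ at all poles in $\mathbb C^\times$.

**Theorem 2 (Weyl modules).** *For all $\pi$ and $\gamma$, the space $\mathrm{VO}_\gamma(W(\pi))$ is one-dimensional. It is spanned by the following operator $\Psi_\pi$. For*
$$v=x^-_{i_1,m_1}\cdots x^-_{i_n,m_n}v_\pi,\qquad \mu^{(l)}=\lambda-\alpha_{i_l}-\dots-\alpha_{i_n},\qquad \beta=\gamma+\nu,$$
*we have*
$$\begin{aligned}\Psi_\pi(v)(ue^\beta)={}&\frac{\epsilon(\nu,\lambda)\,\mathrm{ev}_\pi(T^\nu)}{\prod_l\epsilon(\alpha_{i_l},\beta+\mu^{(l)})}\operatorname{Res}_{w_n}\cdots\operatorname{Res}_{w_1}\Big(\prod_l\frac{(qw_l)^{m_l-\beta_{i_l}}}{\pi_{i_l}(w_l)}\\&\times\prod_{l<l'}\zeta_{i_li_{l'}}(w_l,qw_{l'})\ {:}\Gamma_\pi\prod_lE^+_{i_l}(qw_l)^{-1}{:}\,u\Big)\,e^{\beta+\operatorname{wt}v},\end{aligned}\tag{3}$$
*where colons denote normal ordering. Moreover, the map $v\mapsto\Psi_\pi(v)e^\gamma$ is injective.*

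**Theorem 3 (classification).** *No proper quotient of $W(\pi)$ has a nonzero vertex operator. For a finite-dimensional simple module $V$,*
$$\dim\mathrm{VO}_\gamma(V)=\begin{cases}1&\text{if $V$ is a tensor product of fundamental modules,}\\0&\text{otherwise.}\end{cases}$$
*The empty tensor product is allowed.*

**Corollary 4.** *The following hold in every type $ADE$.*

(a) *The space $\operatorname{Hom}_U(W(\pi'),W(\pi))$ has dimension $1$ if $\pi'$ is an $\ell$-weight of $W(\pi)$, and is zero otherwise. Its nonzero elements are injective.*

(b) *The socle of $W(\pi)$ is the direct sum, without multiplicities, of those simple Weyl modules $W(\pi')$ for which $\pi'$ is an $\ell$-weight of $W(\pi)$.*

(c) *Each $\ell$-weight of $W(\pi)$ has exactly one eigenvector up to a scalar.*

The proofs rest on a module $\mathcal M$ such that $\mathrm{VO}_\gamma(V)=\operatorname{Hom}_U(V,\mathcal M)$. We construct it in §§3–4 and show in §5 that every Weyl module embeds in it.

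## 3. A universal module

Define commuting $\mathbb C[w^{\pm1}]$-algebra automorphisms $\theta_{j,w}$ of $R[w^{\pm1}]$ by
$$\theta_{j,w}(p_{i,k})=p_{i,k}+C_{ij}(k)w^k,\qquad \theta_{j,w}(T_i)=(-w)^{C_{ij}}T_i.\tag{4}$$
Since $C_{ij}(k)$ is $q^k+q^{-k}$, $-1$ or $0$, we get
$$\theta_{j,w}^{\pm1}\,Y^s_{i,\mu\pm\alpha_j}(z)=\zeta_{ij}(z,w)^{\pm1}\,Y^s_{i,\mu}(z),\tag{5}$$
where $\zeta_{ij}^{\pm1}$ is expanded at $z=s$. The definition of $a^*_{j,k}$ gives
$$\theta_{i,w}^{\pm1}\Gamma={:}\Gamma E_i^+(w)^{\pm1}{:}\,.\tag{6}$$

Let $\mathcal M=\bigoplus_{\mu\in P}\mathcal M_\mu$, where each $\mathcal M_\mu$ is a copy of the full dual $R^*$. The ring $R$ acts by $(r'f)(r)=f(r'r)$. For $f\in\mathcal M_\mu$, put $K_if=q^{\mu_i}f$ and define $x_i^\pm(w)f$, with coefficients in $\mathcal M_{\mu\pm\alpha_i}$, by
$$(x_i^\pm(w)f)(r)=c^\pm_{i,\mu}w^{1\pm\gamma_i}f\big(J^\pm_{i,\mu}(q^{\pm1}w)\,\theta_{i,w}^{\pm1}r\big).\tag{7}$$
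Because $\theta^{\pm1}_{i,w}r$ is a Laurent polynomial in $w$, each mode is the transpose of a well-defined linear operator on $R$.

**Proposition 5.** *These formulas make $\mathcal M$ a $U$-module.*

*Proof.* Relation (U1) follows from (4). The dependence on $\gamma$ is a twist by the automorphism $x_i^\pm(w)\mapsto(\epsilon(\alpha_i,\gamma)w^{\gamma_i})^{\pm1}x_i^\pm(w)$, so we may assume $\gamma=0$. All relations are transposes of identities between operators on $R$. It therefore suffices to test them when $f\in\mathcal M_\mu$ extracts the coefficient of one monomial.

Split $x_i^\pm=x_i^{\pm,\infty}-x_i^{\pm,0}$ according to the two terms of $J^\pm$. By (5), the value
$$\big(x_{i_1}^{\sigma_1,s_1}(z_1)\cdots x_{i_n}^{\sigma_n,s_n}(z_n)f\big)(r)$$
is a product of three factors.

The first factor is the Laurent polynomial
$$N=f\Big(\prod_l d_lz_l\,Y^{s_l}_{i_l,\mu}(q^{\sigma_l}z_l)^{\sigma_l}\cdot\Big(\prod_l\theta^{\sigma_l}_{i_l,z_l}\Big)r\Big),$$
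where $d_l=q^{-\mu_{i_l}}$ if $\sigma_l=+$, and $d_l=q^{-1}$ otherwise. It does not depend on the order of the currents.

The second factor is the scalar in $e_{i_1}^{\sigma_1}\cdots e_{i_n}^{\sigma_n}e^\mu$. Exchanging adjacent currents with indices $i,j$ multiplies it by $(-1)^{C_{ij}}$.

The third factor is a product of contractions, one for each pair of currents. Put $\kappa^\pm_{ij}(z,w)=q^{\mp C_{ij}}\zeta_{ij}(q^{\pm1}z,w)$, so that
$$\kappa^\pm_{ij}(z,w)=\begin{cases}(z-w)(z-q^{\mp2}w)&C_{ij}=2,\\(z-q^{\mp1}w)^{-1}&C_{ij}=-1,\\1&C_{ij}=0.\end{cases}$$
If $x_i^{\sigma,s}(z)$ stands to the left of $x_j^{\sigma',t}(w)$, their contraction is the following function, expanded at $z=s$.

| $(\sigma,\sigma')$ | $(+,+)$ | $(-,-)$ | $(+,-)$ | $(-,+)$ |
|---|---|---|---|---|
| contraction | $\kappa^+_{ij}$ | $q^{-C_{ij}}\kappa^-_{ij}$ | $1/\kappa^+_{ij}$ | $q^{C_{ij}}/\kappa^-_{ij}$ |

*Relation (U3).* The case $C_{ij}=0$ is immediate. Otherwise use
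$$(z-q^{\pm C_{ij}}w)\kappa^\pm_{ij}(z,w)=(-1)^{C_{ij}}(q^{\pm C_{ij}}z-w)\kappa^\pm_{ji}(w,z).$$
Both sides are polynomials, so the directions of expansion do not matter.

*Relation (U4).* Fix an index in $\{0,\infty\}$ for each of the variables $z_1,z_2,w$, and put $g=q^{\mp1}$. Let $u_l$ and $v_l$ be the resulting expansions of $(z_l-gw)^{-1}$ and $(w-gz_l)^{-1}$. Up to a common factor, the six terms of the relation sum to
$$(z_1-z_2)(z_1-g^2z_2)\big(u_1u_2+[2]u_1v_2+v_1v_2\big)+(1\leftrightarrow2).$$
This equals $[2](z_1-z_2)$ times
$$g(z_1-z_2)(u_1u_2+v_1v_2)+(z_1-g^2z_2)u_1v_2-(z_2-g^2z_1)u_2v_1.$$
Using only $(z_l-gw)u_l=(w-gz_l)v_l=1$, this becomes
$$g(u_2-u_1)+(v_1-v_2)+(v_2+gu_1)-(v_1+gu_2)=0.$$

*Relation (U2).* As rational functions,
$$(-q)^{C_{ij}}/\kappa^-_{ji}(w,z)=1/\kappa^+_{ij}(z,w).$$
Hence $[x_i^{+,s}(z),x_j^{-,t}(w)]$ is proportional to the difference between the expansions of $1/\kappa^+_{ij}$ at $z=s$ and at $w=t$. If $i\neq j$, the function is a polynomial and the difference vanishes. If $s\neq t$, the two expansions coincide.

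For $i=j$ and $s=t=\infty$, the difference multiplied by $q^{-1}zw$ is
$$\frac{\delta(w/z)-\delta(w/q^2z)}{q-q^{-1}}.$$
For $s=t=0$ it is the negative of this. Therefore $([x_i^+(z),x_i^-(w)]f)(r)$ equals
$$\frac{\delta(w/z)-\delta(w/q^2z)}{q-q^{-1}}\;q^{-\mu_i}f\left(\Big(\frac{Y^\infty_{i,\mu}(qz)}{Y^\infty_{i,\mu}(w/q)}-\frac{Y^0_{i,\mu}(qz)}{Y^0_{i,\mu}(w/q)}\Big)\theta_{i,z}\theta_{i,w}^{-1}r\right).$$
At $w=q^2z$ both ratios equal $1$ and cancel. At $w=z$ the automorphisms cancel, and the ratios are $q^{\mu_i}\psi_i(w)$ and $q^{\mu_i}\varphi_i(w)$. This is (U2). ∎

## 4. Vertex operators are homomorphisms into $\mathcal M$

**Proposition 6.** *For every module $V$ there is an isomorphism $\operatorname{Hom}_U(V,\mathcal M)\cong\mathrm{VO}_\gamma(V)$. It sends $v\mapsto f_v$ to the operator*
$$\Psi(v)(ue^{\gamma+\nu})=\epsilon(\nu,\mu)\,f_v(T^\nu\Gamma)u\;e^{\gamma+\nu+\mu}\qquad(v\in V_\mu).\tag{8}$$

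*Proof.* **Step 1: relation (V1).** We have
$$[a_{i,k},\Gamma]=q^{-|k|/2}\tfrac{[k]}k\,p_{i,k}\Gamma.$$
So the span of the matrix elements of $\Gamma$ contains $1$ and is stable under multiplication by each $p_{i,k}$. It follows that the matrix elements of the operators $T^\nu\Gamma$, for $\nu\in Q$, span $R$.

The same identity shows that (8) satisfies (V1) whenever $v\mapsto f_v$ preserves weights and commutes with the $p_{i,k}$.

Conversely, suppose that $\Psi$ satisfies (V1). For $r\in\mathbb C[p_{i,k}]$, define $\epsilon(\nu,\mu)f_v(T^\nu r)$ to be the coefficient of $1\cdot e^{\gamma+\nu+\mu}$ in $\Psi(rv)e^{\gamma+\nu}$. Then both sides of (8) satisfy (V1) and have the same vacuum matrix elements. By commuting oscillators through $\Psi(v)$, relation (V1) reduces every matrix element to vacuum ones. Thus (8) holds, for a unique map $v\mapsto f_v$.

**Step 2: normal ordering.** Put $\bar\psi=q^{-\partial_i}\psi_i^F(q^{1/2}w)$. This is an automorphism of $S[w^{\pm1}]$, and $E_i^-(w)={:}E_i^+(qw)^{-1}{:}\,\bar\psi$. Normal ordering and (6) give
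$$E_i^+(w)\Gamma=A_i(qw)\,\theta_{i,w}\Gamma,\qquad \Gamma E_i^+(w)=B_i(w/q)\,\theta_{i,w}\Gamma,$$
$$E_i^-(w)\Gamma=A_i(w)^{-1}(\theta^{-1}_{i,qw}\Gamma)\bar\psi,\qquad \Gamma E_i^-(w)=B_i(w)^{-1}(\theta^{-1}_{i,qw}\Gamma)\bar\psi.$$

**Step 3: relations (V2) and (V3).** Work on $Se^\beta$ with $\beta=\gamma+\nu$, and omit the final lattice vector. Step 2 and the identity $\varphi_i(w)B_i(w/q)=q^{-\mu_i}B_i(qw)$ on $V_\mu$ give
$$\begin{aligned}&X_i^+(w)\Psi(v)-\Psi(\varphi_i(w)v)X_i^+(w)\\&\qquad=\epsilon(\nu,\mu)\epsilon(\alpha_i,\beta+\mu)\,q^{-\mu_i}w^{1+\beta_i}f_v\big(J^+_{i,\mu}(qw)T^\nu\theta_{i,w}\Gamma\big),\\[4pt]&[X_i^-(w),\Psi(v)]\\&\qquad=\epsilon(\nu,\mu)\epsilon(\alpha_i,\beta+\mu-\alpha_i)^{-1}w^{1-\beta_i}f_v\big(J^-_{i,\mu}(w)T^\nu\theta^{-1}_{i,qw}\Gamma\big)\bar\psi.\end{aligned}$$
Now use
$$\theta_{i,w}T^\nu=(-w)^{(\nu,\alpha_i)}T^\nu,\qquad \epsilon(\alpha_i,\nu)=(-1)^{(\nu,\alpha_i)}\epsilon(\nu,\alpha_i).$$
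By (7), the two right sides become
$$\epsilon(\nu,\mu+\alpha_i)\,(x_i^+(w)f_v)(T^\nu\Gamma)\quad\text{and}\quad\epsilon(\nu,\mu-\alpha_i)\,(x_i^-(qw)f_v)(T^\nu\Gamma)\,q^{\beta_i}\bar\psi.$$
Since the matrix elements of the $T^\nu\Gamma$ span $R$, relations (V2) and (V3) are equivalent to $f_{x_i^\pm(w)v}=x_i^\pm(w)f_v$. ∎

Call a formal series in $w^{\pm1}$ *torsion* if a nonzero polynomial in $w$ annihilates it. Torsion series form a vector space, and a torsion power series is zero. The difference of the expansions of a rational function at $\infty$ and at $0$ is torsion.

On a finite-dimensional module, $x_i^+(w)$ is torsion. Indeed, $[p_{i,1},x_i^+(w)]=[2]w\,x_i^+(w)$, and $\operatorname{ad}p_{i,1}$ satisfies a polynomial equation.

**Lemma 7.** *Let $f\in\mathcal M_\mu$, and suppose every $x_i^+(w)f$ is torsion. Then every $J^+_{i,\mu}(w)f$ is torsion. If $f$ also has $\ell$-weight $y$, then $f=f(1)\,\mathrm{ev}_y$.*

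*Proof.* By (7), there is a polynomial $d\neq0$ with $d(w)f(J^+_{i,\mu}(qw)\theta_{i,w}r)=0$ for all $r\in R$, hence for all $r\in R[w^{\pm1}]$. Replacing $r$ by $\theta_{i,w}^{-1}r$ proves the first claim.

If $f$ has $\ell$-weight $y$, then
$$J^+_{i,\mu}(w)f=(y_i^\infty-y_i^0)f-B_i(w)\big(T_i-y_i(0)\big)f.$$
The last term is therefore a torsion power series, so $T_if=y_i(0)f$. Thus $R$ acts on $f$ through $\mathrm{ev}_y$, which gives $f=f(1)\,\mathrm{ev}_y$. ∎

**Proof of Theorem 1.** Let $v\mapsto f_v$ be a homomorphism $V\to\mathcal M$. For $v\in V_\mu$,
$$J^+_{i,\mu}(w)f_v-f_{J^+_{i,\mu}(w)v}=-B_i(w)(T_if_v-f_{T_iv}).$$
The left side is torsion by Lemma 7 and (K3), so $T_if_v=f_{T_iv}$. Hence $f_v(r)=\tau(rv)$, where $\tau(v)=f_v(1)$. Now (7) with $r=1$ gives (1), and (8) becomes (2).

For the converse, we claim that on $V$
$$r\,x_i^\pm(w)=x_i^\pm(w)\,\theta_{i,w}^{\pm1}(r)\qquad(r\in R).\tag{9}$$
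For $r=p_{j,k}$ this is (U1). Exponentiating gives
$$\mathcal Y_j(z)x_i^\pm(w)=\zeta_{ji}(z,w)^{\pm1}x_i^\pm(w)\mathcal Y_j(z),$$
expanded at $z=\infty$. After clearing the denominator of $\zeta_{ji}^{\pm1}$, each coefficient of $w$ is an identity of rational functions in $z$. Setting $z=0$ gives (9) for $r=T_j$, and hence for all $r$.

If $\tau$ satisfies (1), then (9) shows that $f_v(r)=\tau(rv)$ defines a homomorphism $V\to\mathcal M$. Proposition 6 completes the proof. ∎

## 5. Weyl modules

Regard $\mathrm{ev}_y$ as an element of $\mathcal M_\mu$ with $\mu=\deg y$. For $w\in\mathbb C^\times$, define a tuple $y[i,w]$ by
$$y[i,w]_j(z)=y_j(z)/\zeta_{ji}(z,qw).$$
Then $\mathrm{ev}_y\circ\theta_{i,qw}^{-1}=\mathrm{ev}_{y[i,w]}$. Taking modes in (7) gives, for $f\in\mathcal M_\mu$,
$$(x^-_{i,m}f)(r)=\epsilon(\alpha_i,\gamma+\mu-\alpha_i)^{-1}\operatorname{Coef}_{w^{-1}}\Big((qw)^{m-\gamma_i}f\big(J^-_{i,\mu}(w)\theta_{i,qw}^{-1}r\big)\Big).\tag{10}$$
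For a rational function $g$, the coefficient of $w^{-1}$ in $g^\infty-g^0$ is $\operatorname{Res}_wg$. Therefore
$$(x^-_{i,m}\mathrm{ev}_y)(r)=\epsilon(\alpha_i,\gamma+\mu-\alpha_i)^{-1}\operatorname{Res}_w\frac{(qw)^{m-\gamma_i}}{y_i(w)}\,\mathrm{ev}_{y[i,w]}(r).\tag{11}$$

**Proposition 8.** *The space $\operatorname{Hom}_U(W(\pi),\mathcal M)$ is spanned by a map $\iota_\pi$ with $\iota_\pi(v_\pi)=\mathrm{ev}_\pi$. Its vertex operator is (3).*

*Proof.* By Lemma 7, the image of $v_\pi$ must be a multiple of $\mathrm{ev}_\pi$. This functional has $\ell$-weight $\pi$. It is killed by $x_i^+(w)$, because the two expansions of the polynomial $\pi_i$ agree.

It remains to show that $(x^-_{i,0})^{\lambda_i+1}\mathrm{ev}_\pi=0$. The value of this vector at a fixed $r$ is $\mathrm{ev}_\pi(r')$, for some $r'\in R$ independent of the roots of $\pi$. It is thus a Laurent polynomial in those roots, so we may assume they are distinct.

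If $y_i$ has only simple zeros, then (11) expresses $x^-_{i,m}\mathrm{ev}_y$ as a linear combination of the $\mathrm{ev}_{y[i,b]}$, where $b$ runs over those zeros. The function
$$y[i,b]_i(z)=\frac{y_i(z)}{(z-b)(z-q^2b)}$$
again has only simple zeros, and it has fewer of them. After $\lambda_i$ steps no zeros remain, so the next step gives $0$. Hence $\iota_\pi$ exists.

To obtain (3), iterate (11), substitute into (8), and use (6). The automorphisms acting on $T^\nu$ contribute $\prod_l(-qw_l)^{-(\nu,\alpha_{i_l})}$. The powers of $qw_l$ replace $\gamma_{i_l}$ by $\beta_{i_l}$. The signs combine with the cocycle through
$$(-1)^{(\nu,\alpha_i)}\epsilon(\nu,\alpha_i)^{-1}=\epsilon(\alpha_i,\nu)^{-1},$$
which gives the prefactor in (3). ∎

Let $R_+=\mathbb C[p_{i,k}:k>0]$, graded by $\deg p_{i,k}=k$. The next proposition is the key step.

**Proposition 9.** *The map $W(\pi)\to\bigoplus_{\mu}R_+^*e^\mu$ sending $v\in W(\pi)_\mu$ to $\iota_\pi(v)|_{R_+}e^\mu$ is injective.*

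*Proof.* We bound the dimension of the image from below by degenerating it to $D(\lambda)$.

For $m\ge0$, define an operator $\ell_{i,m}$ on $\bigoplus_\mu R_+^*e^\mu$ by $\ell_{i,m}(fe^\mu)=f'e^{\mu-\alpha_i}$, where
$$f'(r)=\operatorname{Coef}_{w^{-m-1}}f\big(w^{-\mu_i}A_i(w)^{-1}\theta_{i,qw}^{-1}r\big).$$
For $r\in R_+$, the series $B_i(w)^{-1}\theta_{i,qw}^{-1}r$ contains no negative powers of $w$. So the $Y^0$ term does not contribute to (10) for the mode $x^-_{i,m+\gamma_i}$. After restriction to $R_+$, this mode therefore acts on each weight space as a nonzero multiple of $\ell_{i,m}$. Consequently the image of our map contains every word in the $\ell_{i,m}$ applied to $\mathrm{ev}_\pi|_{R_+}e^\lambda$.

Let $R_+^\vee\subset R_+^*$ be the graded dual, and let $\mathbf 1\in R_+^\vee$ be the constant-term functional. On $R_+^\vee e^\mu$, the operator $\ell_{i,m}$ is homogeneous of degree $\mu_i-m-1$. In the basis dual to the monomials, its matrix entries lie in $\mathbb Q[q^{\pm1}]$, so it can be specialized at $q=1$.

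For $k>0$, let $\alpha_i(k)$ be the transpose of multiplication by $p_{i,k}$, and let $\alpha_i(-k)$ be the transpose of $k\sum_jC_{ij}\,\partial/\partial p_{j,k}$. Then $[\alpha_i(k),\alpha_j(-k)]=kC_{ij}$, and $R_+^\vee$ is the Fock space of these operators with vacuum $\mathbf 1$. At $q=1$, the operator $\ell_{i,m}$ on weight $\mu$ is the coefficient of $w^{-m-1}$ in
$$\exp\Big(-\sum_{k>0}\frac{\alpha_i(-k)}kw^k\Big)\exp\Big(\sum_{k>0}\frac{\alpha_i(k)}kw^{-k}\Big)e^{-\alpha_i}w^{-\mu_i}.$$
Up to a nonzero cocycle scalar on each weight space, this is the Frenkel–Kac action of $f_i\otimes t^m$.

The elements $f_i\otimes t^m$ with $m\geq0$ generate $\mathfrak n_-[t]$. Since $\lambda$ is dominant, $\mathfrak n_+[t]$ and $t\mathfrak h[t]$ kill $\mathbf 1e^\lambda$. Hence at $q=1$ the words in the $\ell_{i,m}$, applied to $\mathbf 1e^\lambda$, span $D(\lambda)$.

Put $d=\dim D(\lambda)$. Choose words $L_1,\dots,L_d$ such that the vectors $L_j(\mathbf 1e^\lambda)$ are linearly independent at $q=1$. Some $d\times d$ minor of their coordinates is then a nonzero element of $\mathbb Q[q^{\pm1}]$. As $q$ is transcendental, these vectors are also independent at our value of $q$.

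The functional $\mathrm{ev}_\pi|_{R_+}$ equals $\mathbf 1$ plus terms of positive degree, and each $L_j$ is homogeneous. Thus
$$L_j(\mathrm{ev}_\pi|_{R_+}e^\lambda)=L_j(\mathbf 1e^\lambda)+\text{terms of higher degree}.$$
Vectors with linearly independent lowest-degree terms are linearly independent. So the image has dimension at least $d$, and $d=\dim W(\pi)$ by (K2). ∎

**Proof of Theorem 2.** Propositions 6 and 8 give existence, uniqueness and formula (3). Expand $\Gamma\cdot1$ in monomials in the $a^*_{i,-k}$. Its coefficients are nonzero multiples of all the monomials of $R_+$. By (8), the vector $\Psi_\pi(v)e^\gamma$ therefore determines $\iota_\pi(v)|_{R_+}$. Injectivity follows from Proposition 9. ∎

**Proof of Theorem 3.** A vertex operator for $W(\pi)/N$ pulls back to a multiple of $\Psi_\pi$ that vanishes on $N$. If $N\neq0$, this multiple is zero by Theorem 2.

By (K1), a finite-dimensional simple module thus has a nonzero vertex operator exactly when it is a Weyl module, and the operator is then unique up to a scalar. Every Weyl module is a tensor product of fundamental modules. Conversely, a simple tensor product of fundamental modules is a quotient of the corresponding Weyl module and has the same dimension, so it equals that Weyl module. ∎

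**Proof of Corollary 4.** Identify each $W(\pi)$ with its image under the injective map $\iota_\pi$. By Lemma 7, every vector of $\ell$-weight $y$ in $W(\pi)$ is a multiple of $\mathrm{ev}_y$. This proves (c).

By Proposition 8, any homomorphism $W(\pi')\to W(\pi)\subset\mathcal M$ is a multiple of the injective map $\iota_{\pi'}$. The image of $\iota_{\pi'}$ lies in $W(\pi)$ exactly when $\mathrm{ev}_{\pi'}\in W(\pi)$. By the previous paragraph, this holds exactly when $\pi'$ is an $\ell$-weight of $W(\pi)$. This proves (a).

A simple submodule of $W(\pi)$ embeds in $\mathcal M$, so it has a nonzero vertex operator. By Theorem 3 it is a Weyl module, and (b) follows from (a). ∎

## 6. Type I operators, examples, and other graphs

### Type I operators

Put $F=\bigoplus_{\beta\in P}Se^\beta$. A type I operator is an intertwiner $\Phi:F\to\widehat F_\gamma\otimes V$. Explicitly, it satisfies
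$$\begin{aligned}\Phi X_i^+(w)&=\big(X_i^+(w)\otimes1+\varphi_i^F(q^{1/2}w)\otimes x_i^+(qw)\big)\Phi,\\ \Phi X_i^-(w)&=\big(1\otimes x_i^-(w)+X_i^-(w)\otimes\psi_i(w)\big)\Phi,\\ \Phi\varphi_i^F(w)&=\big(\varphi_i^F(w)\otimes\varphi_i(q^{1/2}w)\big)\Phi,\\ \Phi\psi_i^F(w)&=\big(\psi_i^F(w)\otimes\psi_i(q^{-1/2}w)\big)\Phi.\end{aligned}$$

For finite-dimensional $V$, let $V^t=\bigoplus_\mu(V_\mu)^*$. Let $x_i^\pm(w)$ act on it by $x_i^\mp(1/w)^T$, and $p_{i,k}$ by $p_{i,-k}^T$. Transposing (U1)–(U4) shows that $V^t$ is a module for the parameter $q^{-1}$, with the same weights as $V$.

Give $F$ the nondegenerate bilinear form for which the $e^\beta$ are orthonormal and $a_{i,k}^T=a_{i,-k}$. The transposes of $X_i^\pm(1/w)$, $\varphi_i^F(1/w)$, $\psi_i^F(1/w)$ are then the currents $X_i^\mp(w)$, $\psi_i^F(w)$, $\varphi_i^F(w)$ for the data $(q^{-1},\epsilon^{-1})$.

The four displayed relations therefore transpose to (V1)–(V3) for $V^t$. So type I operators for $V$ correspond bijectively to elements of $\mathrm{VO}_\gamma(V^t)$, and the transpose of (2) bosonizes all of them. The operator replacing $\Gamma$ is
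$$\Gamma^{I}=\exp\Big(\sum_{i,\,k>0}q^{k/2}p_{i,k}a^*_{i,-k}\Big)\exp\Big(\sum_{i,\,k>0}q^{k/2}p_{i,-k}a^*_{i,k}\Big).$$

A simple module of highest weight $\lambda$ is a Weyl module exactly when its dimension is $\dim D(\lambda)$. This condition is preserved by $V\mapsto V^t$. Hence **the classification of simple modules in Theorem 3 also holds for type I operators.**

### Examples

**The Ding–Iohara formulas.** In the vector representation of [DI], the vector $|j\rangle$ has $\ell$-weight
$$y_{j+1}=w-q^jz,\qquad y_j=(w-q^{j+1}z)^{-1},$$
with all other entries equal to $1$. The operators $\Gamma_y$ and $\mathrm{ev}_y(\Gamma^I)$ are exactly the exponentials in $\Psi^*_j(z)$ and $\Phi_j(z)$ of [DI, Theorem 3.4]. The factor $\mathrm{ev}_y(T^\nu)$ gives the zero modes of $\Psi^*_j(z)$, up to normalization and the cocycle convention.

**Derivative components.** Take $\mathfrak g=\mathfrak{sl}_2$ and $\pi=(w-b)^2$. The pole in (3) is double. Up to the prefactor, the weight-zero components are
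$$\frac{d}{dw}\Big((qw)^{m-\beta_1}\,{:}\Gamma_\pi E_1^+(qw)^{-1}{:}\Big)\Big|_{w=b}.$$
More generally, Corollary 4(c) shows that the Cartan currents are not diagonalizable on $W(\pi)$ whenever its $q$-character has a coefficient greater than one. This already happens for the $29$-dimensional fundamental module of type $D_4$.

**Nonexistence.** By Theorem 3, the three-dimensional simple modules for $\mathfrak{sl}_2$ have no nonzero level-one vertex operator.

### Other graphs

Let $C$ be any symmetric generalized Cartan matrix with off-diagonal entries $0$ and $-1$. This includes the quantum toroidal algebras of types $D$ and $E$. Use a weight lattice in which the simple roots are independent, and take modules and homomorphisms to be graded by it. The level-one currents are given by the same formulas [J].

The $a^*_{i,k}$ still exist, since $\det(C_{ij}(k))$ is a nonzero element of $\mathbb Z[q^{\pm1}]$. Propositions 5, 6 and 8 and Lemma 7 use no other consequence of finite type. They therefore give the following statement.

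**Proposition 10.** *Choose $\lambda$ with $\lambda_i=\deg\pi_i$, and let $M(\pi)\subset\mathcal M$ be generated by $\mathrm{ev}_\pi\in\mathcal M_\lambda$. Formula (3) defines a vertex operator for $M(\pi)$. A highest weight module of weight $\lambda$ and $\ell$-weight $\pi$ has a nonzero vertex operator if and only if it maps onto $M(\pi)$. That operator is then unique up to a scalar.*

We identify $M(\pi)$ with the Weyl module only in finite type.
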